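\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}[section]
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Sharp thresholds for fan-goodness of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected graph of order $n$, and let $F_k$ be the fan with $k$ triangles. Huang, Zhang and Chen proved that $r(G,F_k)=2n-1$ if $n\ge 36k^4$ and $G$ has at most $n(1+1/(204k^3+126k^2))$ edges. We show that, for $n$ larger than an absolute constant, the same equality holds whenever
$$n\ge k^2-k+1\qquad\text{and}\qquad e(G)\le\min\left\{1.53n,\ n-2+\binom{\lceil n/k\rceil}{2}\right\}.$$
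The bound on $n$ and the binomial term are both best possible, and $1.53n$ is best possible up to a constant factor. For $k=1$ this improves the bound $(17n+1)/15$ of Burr, Erd\H{o}s, Faudree, Rousseau and Schelp. We also prove that $r(G,tF_k)=2n+t-2$ if $e(G)\le1.53n$ and $n\ge\max\{2k^2,Ckt\}$, and we confirm for all large fans a conjecture of Surahmat, Baskoro and Broersma on $r(K_m,F_k)$.

\vskip 2mm
\noindent{\bf Keywords}: Ramsey number, Ramsey goodness, sparse graph, fan
\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, the \emph{Ramsey number} $r(G,H)$ is the least $N$ for which no red-blue coloring of the edges of $K_N$ avoids both a red $G$ and a blue $H$. Write $s(H)$ for the least size of a color class in a proper $\chi(H)$-coloring of $H$. Burr~\cite{Burr} observed that every connected graph $G$ of order $n\ge s(H)$ satisfies
\begin{equation}\label{lower}
r(G,H)\ge(\chi(H)-1)(n-1)+s(H),
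\end{equation}
and $G$ is called \emph{$H$-good} when this is an equality. We take $H$ to be the \emph{fan} $F_k=K_1+kK_2$, or the disjoint union $tF_k$ of $t$ fans. The right side of \eqref{lower} is then $2n-1$ or $2n+t-2$, respectively.

Trees are $K_3$-good by a theorem of Chv\'atal~\cite{Chv}. Burr, Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{BEFRS} asked how many edges can be allowed. They proved that every connected graph with $n\ge4$ vertices and at most $(17n+1)/15$ edges is $K_3$-good. In the other direction, Brandt~\cite{Brandt} showed that for large $n$ some connected graph with at most $84n$ edges is not $K_3$-good.

For general fans, Zhang, Broersma and Chen~\cite{ZBC} determined when stars are $F_k$-good. In particular, the star of order $k^2-k$ is not. Brennan showed that trees and unicyclic graphs have the same threshold as stars, and asked what happens when more cycles are present.

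\begin{thm}[Brennan~\cite{Brennan}]\label{Bre}
For $k\ge18$, every connected graph with $n\ge k^2-k+1$ vertices and at most $n$ edges is $F_k$-good.
\end{thm}

The closest earlier work is the following extension to graphs with linearly many additional edges.

\begin{thm}[Huang, Zhang and Chen~\cite{HZC}]\label{old}
Let $G$ be a connected graph of order $n$.
\begin{enumerate}
\item[(i)] If $n\ge36k^4$ and $e(G)\le n(1+1/(204k^3+126k^2))$, then $G$ is $F_k$-good.
\item[(ii)] If $n\ge161t^2k^4$ and $e(G)\le n(1+1/(204tk^3+147tk^2))$, then $G$ is $tF_k$-good.
\end{enumerate}
\end{thm}

Fan and Lin~\cite{FL} proved a result of the same kind for odd cycles, in which the permitted density again tends to $1$ as the cycle grows. Goodness is also known for various graphs with special structure, such as small separators~\cite{NR} or a dominating vertex joined to copies of a fixed graph~\cite{CL,MW}. Our main theorem makes no structural assumption, recovers Brennan's bound on $n$, and allows a density that stays away from $1$.

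\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property. Let $k\ge1$ and $n\ge\max\{n_0,k^2-k+1\}$. If $G$ is a connected graph of order $n$ and
$$e(G)\le\min\left\{1.53n,\ n-2+\binom{\lceil n/k\rceil}{2}\right\},$$
then $r(G,F_k)=2n-1$.
\end{thm}

The example of the star shows that $k^2-k+1$ cannot be lowered. The binomial term cannot be raised either. To see this, let $k\ge2$ and $m=\lceil n/k\rceil$, and attach pendant edges to $K_{m+1}$ to obtain a graph with $n$ vertices and $n-1+\binom m2$ edges. If the blue graph on $2n-1$ vertices is a disjoint union of $m$ cliques of order at most $2k$, then there is no blue $F_k$ and no red $K_{m+1}$.

Thus Theorem~\ref{main} gives the exact edge threshold when $k$ is large and $k^2-k<n\le1.05k^2$. For all larger $n$ it gives the threshold up to a constant factor, since Brandt's graphs are not $F_k$-good for any $k$. It also implies that $3n/2-2$ edges are permitted whenever $n\ge\max\{n_0,k^2+1\}$, which is sharp at $n=k^2+k$. For large $n$, the case $k=1$ improves the constant $17/15$ of~\cite{BEFRS} to $1.53$.

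For disjoint fans we prove the following.

\begin{thm}\label{multi}
There is an absolute constant $C$ with the following property. Let $k,t\ge1$ and $n\ge\max\{2k^2,Ckt\}$. If $G$ is a connected graph of order $n$ with at most $1.53n$ edges, then $r(G,tF_k)=2n+t-2$.
\end{thm}

The bound on $n$ has the right order. Goodness requires $2n+t-2\ge|tF_k|$, that is, $n>kt$. Moreover, a graph that is not $F_k$-good is not $tF_k$-good, as one sees by adding $t-1$ vertices incident only with blue edges.

The graphs in Theorem~\ref{main} may contain cliques of order about $k$, so we must also deal with the following conjecture.

\begin{conj}[Surahmat, Baskoro and Broersma~\cite{SBB}]\label{sbb}
If $k\ge m\ge3$, then $r(K_m,F_k)=2k(m-1)+1$.
\end{conj}

It has been verified for $m\le6$; see~\cite{KOS}. The general results known to us~\cite{CL,ZC} need $k$ to be at least of order $m^2$. We prove the conjecture, in a slightly wider range, for all large $k$.

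\begin{thm}\label{clique}
If $k$ is sufficiently large and $2\le m\le1.07k$, then $r(K_m,F_k)=2k(m-1)+1$.
\end{thm}

Theorems~\ref{main} and~\ref{multi} are both deduced from a stability theorem.

\begin{thm}\label{stab}
For every $\xi>0$ there are $\eta>0$ and $n_1$ with the following property. Let $n\ge\max\{n_1,k^2-k+1\}$ and $(2-\eta)n\le N\le2n$. Let $G$ be a connected graph of order $n$ with $e(G)\le\min\{1.53n,\ n-2+\binom{\lceil N/(2k)\rceil}{2}\}$. If a coloring of $K_N$ has no red $G$ and no blue $F_k$, then it has two disjoint red cliques, each of order at least $(1-\xi)n$, such that every vertex of either clique has at most $\xi n$ red neighbors in the other.
\end{thm}

Section~\ref{s2} collects the basic lemmas. Theorems~\ref{clique} and~\ref{stab} are proved in Sections~\ref{s3} and~\ref{s4}, and Theorems~\ref{main} and~\ref{multi} in Section~\ref{s5}.

We use the following notation. The order, size, maximum degree and independence number of $H$ are $|H|$, $e(H)$, $\Delta(H)$ and $\alpha(H)$. Its \emph{cycle rank} $\mu(H)$ is $e(H)-|H|$ plus the number of components; it does not increase on passing to a subgraph. The red and blue neighborhoods of $v$ are $N_R(v)$ and $N_B(v)$, and $N[v]$ denotes a closed neighborhood. We put $x_+=\max\{x,0\}$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. Roundings that do not affect an argument are omitted.

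\section{Some Basic Lemmas}\label{s2}

We use the theorems of K\H{o}nig and Vizing in the following form: a graph with $e$ edges and maximum degree at most $\Delta$ has a matching of size at least $e/(\Delta+1)$, and of size at least $e/\Delta$ if it is bipartite. We also use Azuma's inequality, Brouwer's fixed point theorem, and the following standard form of the regularity and counting lemmas.

\begin{lem}[Szemer\'edi; see~\cite{KS}]\label{reg}
For every $\epsilon>0$ there is $M_0$ such that every graph of large order $N$ has $M$ disjoint vertex sets of equal size $\ell$, where $1/\epsilon\le M\le M_0$, that cover all but $\epsilon N$ vertices and each lie in at most $\epsilon M$ pairs that are not $\epsilon$-regular. If three of the sets form $\epsilon$-regular pairs of density at least $2\epsilon$, then they span at least $(1-2\epsilon)\epsilon^3\ell^3$ triangles.
\end{lem}

\begin{lem}\label{fan}
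Let $B$ be an $F_k$-free graph. Every neighborhood in $B$ becomes independent after deleting at most $2k-2$ vertices. Moreover, $B$ has at most $2k|B|^2$ triangles, and any $L(2k+L)$ vertices contain an independent set of size $L$.
\end{lem}

\begin{proof}
Delete the vertices of a maximum matching of the neighborhood. This proves the first statement, and shows that each vertex lies in at most $2k|B|$ triangles. An induced subgraph with no independent set of size $L$ has all degrees below $2k+L$, so the greedy algorithm gives the last statement.
\end{proof}

\begin{lem}\label{order}
Let $G$ be a connected graph of order $n$ with at most $1.53n$ edges. Order its vertices as $x_1,\dots,x_n$ so that $x_i$ has minimum degree $d_i$ in $G_i=G[x_1,\dots,x_i]$. Then $d_i\le2+1.06n/i$ and $\binom{d_i}2\le\mu(G)$.
\end{lem}

\begin{proof}
We have $id_i/2\le e(G_i)\le i-1+\mu(G)\le i+0.53n$, which gives the first bound. If $d_i\ge2$, then $\mu(G)\ge(d_i+1)(d_i-2)/2+1=\binom{d_i}2$, because $i\ge d_i+1$.
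\end{proof}

To embed a vertex \emph{greedily} is to map it to an unused vertex that is joined in red to the images of its embedded neighbors. If all blue degrees are at most $\Delta$ and $G_{i-1}$ has been embedded, this is possible for $x_i$ whenever $d_i\Delta+i\le N$.

The next lemma says that a fan-free graph contains a sparse part that is as good as in a disjoint union of copies of $K_{2k}$. The idea of resampling a random set inside a neighborhood comes from Shearer~\cite{Sh95} and from the occupancy method~\cite{DJPR}.

\begin{lem}\label{gibbs}
Fix $0<\epsilon<1$ and an integer $b\ge0$, and let $k$ be large. Every $F_k$-free graph $B$ with $\Delta(B)\le10k$ has an induced subgraph with maximum degree at most $b$ and at least $(1-\epsilon)(b+1)|B|/(2k)$ vertices.
\end{lem}

\begin{proof}
Put $\eta=\epsilon/2$, $p=(1-\eta)(b+1)/(2k)$, $\kappa=\eta4^{-5(b+1)/\eta}$ and $q=\kappa\eta/2$. For $\lambda\in(0,1]^{V(B)}$, choose $X\subseteq V(B)$ with probability $q^{e(B[X])}\prod_{v\in X}\lambda_v/Z(\lambda)$, where $Z(\lambda)\ge1$ is the normalizing factor. Let $\lambda$ minimize $\log Z(\lambda)-p\sum_v\log\lambda_v$. Differentiating shows that $\Pr(v\in X)\le p$, with equality if $\lambda_v<1$.

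Fix $v$, and let $J\subseteq N(v)$ be the independent set from Lemma~\ref{fan}. By Markov's inequality, the event $\mathcal E$ that $X$ has at most $b$ vertices in $N(v)\setminus J$ has probability at least $\eta$. Given $X\setminus J$, the vertices $u\in J$ lie in $X$ independently, with probabilities $\pi_u\le1/2$. So $X$ misses $J$ with conditional probability at least $4^{-\sum\pi_u}$. Since $\E[\sum\pi_u\mid\mathcal E]\le10kp/\eta$, Jensen's inequality gives $\Pr(|X\cap N(v)|\le b)\ge\kappa$.

It follows that $p\ge\Pr(v\in X)\ge\kappa\lambda_vq^b/2$. For large $k$ this forces $\lambda_v<1$, so $\Pr(v\in X)=p$. Also
$$\Pr(v\in X,\ |X\cap N(v)|>b)\le\lambda_vq^{b+1}\le\eta p.$$
Thus on average at least $(1-\eta)p|B|$ vertices of $X$ have at most $b$ neighbors in $X$.
\end{proof}

The deletion of adjacent pairs of edges in the following proof is familiar from the theory of maximum genus~\cite{NRSW}.

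\begin{lem}\label{pieces}
For all $D$ and $\eta>0$ there is $L$ such that every graph $H$ with $\Delta(H)\le D$ has edge sets $E_1,E_2$ with the following properties: $|E_1|\le\mu(H)$, every edge of $E_1$ meets another edge of $E_1$, $|E_2|\le\eta|H|$, and all components of $H-E_1-E_2$ have at most $L$ vertices.
\end{lem}

\begin{proof}
As long as possible, delete two adjacent edges without increasing the number of components. Let $E_1$ be the set of deleted edges. No two cycles $C,C'$ of $H-E_1$ meet. Otherwise some vertex of $C'$ is incident with an edge of $C$ outside $C'$, and we could delete this edge together with an edge of $C'$ at that vertex. Hence $H-E_1$ is planar. By the separator theorem~\cite{LT}, deleting $O(|H|/\sqrt L)$ of its vertices leaves components of order at most $L$. Let $E_2$ consist of the edges at these vertices.
\end{proof}

Our last lemma keeps most of $G$ in one nearly red set and places a few vertices of low degree outside it. Goddard and Kleitman~\cite{GK} use a related strategy for triangles.

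\begin{lem}\label{out}
Let $0<\zeta<1/10$ and $\gamma=\zeta^5/10^4$, and let $n$ be large. Consider a coloring of $K_N$ with $N\le2n$, and a set $A$ of at least $(1-\gamma)n$ vertices, each with at most $\gamma n$ blue neighbors in $A$. Suppose that $A$ contains a red clique $Q$ of at least $\zeta n$ vertices, each with at least $\zeta n$ red neighbors outside $A$. Then there is a red copy of every graph $G$ with $n$ vertices and at most $1.53n$ edges.
\end{lem}

\begin{proof}
At least $n/5$ vertices of $G$ have degree at most $3$. Choose an independent set $I$ of $\zeta n/20$ of them. Let $S$ consist of the neighbors of $I$ and the vertices of degree greater than $8/\zeta$. Then $|S|\le|Q|$. Map $S$ into $Q$ by a uniformly random injection.

Call $x\in I$ and $z\notin A$ compatible if $z$ is joined in red to the images of all neighbors of $x$. By convexity, each $x$ is compatible with at least $2n(\zeta/2)^3-o(n)$ vertices on average. So some injection has at least $\zeta^4n^2/100$ compatible pairs, and these contain a matching of size at least $\zeta^4n/200$. Embed the matched vertices of $I$ along this matching. The remaining vertices can be embedded greedily in $A$, since $8\gamma/\zeta+1-\zeta^4/200<1-\gamma$.
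\end{proof}

\section{Proof of Theorem \ref{clique}}\label{s3}

The lower bound follows from \eqref{lower}. Let $B$ be an $F_k$-free graph with $\alpha(B)\le m-1$. We must show that $|B|\le2k(m-1)$. By Lemma~\ref{fan}, closed neighborhoods have at most $4k$ vertices, so $|B|=O(k^2)$. In this section, asymptotic notation refers to $k\to\infty$ and is uniform in all other variables.

We prove a bound of Caro--Wei type by averaging over the deletion of a closed neighborhood, as in Shearer~\cite{Sh83}. The degree of a vertex is replaced by a parameter $g\le2k$ that measures the matchings in its neighborhood. Its weight is $1/g$, modified for small $g$.

For an integer $0\le s\le m-1$, put
$$\rho_s=0.8k+1.1s,\qquad \beta_s=0.6+\frac{s}{3k},\qquad Z_s=\rho_s+\sqrt k\,T,$$
where $T$ is an exponential random variable of mean $1$. Note that $\rho_s<1.98k$ and $\beta_s<1$. For $g>0$ define
$$\psi(g,z)=\frac{1-(1-g/z)_+^2}{g},\qquad f_s(g)=\E\,\psi(g,Z_s).$$
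We have $\partial_g\psi=-\max\{g,z\}^{-2}$ and $\partial_z\psi=-2(z-g)_+/z^3$. In particular, $f_s$ is convex and decreasing. We drop the index $s$ when it is fixed, and write
$$y(g)=\E(1-g/Z)_+,\qquad\delta(g)=f(g-1)-f(g),\qquad\gamma(g)=f_{s-1}(g)-f_s(g).$$

\begin{claim}\label{calc}
Let $s\ge1$, $2\le g\le2k$, $y=y(g)$ and $\delta=\delta(g)$.
\begin{enumerate}
\item[(a)] $\frac1{2k}-k^{-9}\le f(g)\le(1+y)/\rho$ and $gf(g)\le1-y^2$.
\item[(b)] $(1-o(1))/(4k^2)\le\delta\le\rho^{-2}$, $\delta=(1+o(1))|f'(g)|$ and $f(g)\ge\rho|f'(g)|$.
\item[(c)] $f(g)-(g-1)\delta\le(2+o(1))y/\rho$.
\item[(d)] The function $\gamma$ is nonnegative and nonincreasing, and $\gamma(g)\ge2.19y/\rho^2-k^{-9}$.
\item[(e)] If $g<\rho+2\sqrt k$, then $\delta=o(y/\rho)$. Otherwise, $f(g-D)-f(g)\ge(D+1)\delta$ whenever $k/10\le D<g$.
\end{enumerate}
\end{claim}

\begin{proof}
We have $Z\le\rho+k^{2/3}<2k$ except with probability $e^{-k^{1/6}}$. Also, $\psi(g,z)$ equals $1/g$ for $g\ge z$ and $(2z-g)/z^2$ for $g\le z$. These facts and Jensen's inequality give (a) and (b).

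The left side of (c) equals $gf(g)-(g-1)f(g-1)$, which is at most $2\E[(Z+1-g)_+/Z^2]$. The density of $Z+1$ is at most $e^{1/\sqrt k}$ times that of $Z$, and (c) follows. For (d), write
$$\gamma(g)=\int_0^{1.1}\E\,\frac{2(Z-x-g)_+}{(Z-x)^3}\,dx,$$
and note that the density of $Z-x$ is at least $e^{-x/\sqrt k}$ times that of $Z$.

If $g<\rho+2\sqrt k$, then $y=\Omega(k^{-1/2})$, because $Z\ge\rho+3\sqrt k$ with probability $e^{-3}$. This gives the first part of (e). Otherwise, considering the event $Z\le\rho+\sqrt k$ shows that
$$|f'(x)|\ge|f'(g-1)|+\Omega(k^{-5/2})\ge\delta+\Omega(k^{-5/2})\qquad\text{for }x\le g-\sqrt k.$$
Hence $f(g-D)-f(g)\ge D\delta+\Omega(k^{-3/2})$, which is enough by (b).
\end{proof}

By the Tutte--Berge formula, each vertex $u$ has a set $S_u\subseteq N(u)$ such that the components $C$ of $B[N(u)\setminus S_u]$ satisfy $2|S_u|+\sum_C(|C|-1)\le2k-2$. Fix these sets. For $u\in V\subseteq V(B)$, call the nonempty sets $C\cap V$ the \emph{cells} of $u$, and put
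$$\sigma_u=|S_u\cap V|,\qquad g_u=2+(1+\beta_s)\sigma_u+\sum_{\text{cells }C}(|C|-1),\qquad\Phi_s(V)=\sum_{u\in V}f_s(g_u).$$
Then $2\le g_u\le2k$. Let $M_s$ be the maximum of $\Phi_s(V)$ over all $V$ with $\alpha(B[V])\le s$, so that $M_0=0$.

\begin{claim}\label{step}
If $s\ge1$ and $M_s>s$, then $M_s\le M_{s-1}+1+O(k^{-2})$. The error term is $O(k^{-7})$ once $s$ exceeds an absolute constant.
\end{claim}

\begin{proof}
Let $V$ attain $M_s$, and work in $B[V]$. Put $N=|V|$, $y_u=y(g_u)$ and $\delta_u=\delta(g_u)$, and let $\bar y$ be the average of the $y_u$. Claim~\ref{calc}(a) gives $N\ge s\rho/(1+\bar y)\ge s\rho/2$.

Let $\tau_u$ be the sum of $|C|-1$ over all cells of $u$ except one largest cell. Call $u$ \emph{high} if $g_u\ge\rho+2\sqrt k$. A high vertex is \emph{fat} if it has a cell with $|C|-1\ge k/10$, and \emph{thin} otherwise. A thin vertex has $\sigma_u\ge k/5$ or $\tau_u\ge k/5$.

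We first bound the effect of deleting vertices. Set $w_{ux}=(1+\beta)\delta_u$ for $x\in S_u$, set $w_{ux}=(1-1/|C|)\delta_u$ for $x$ in a cell $C$ of $u$, and set $w_{ux}=0$ otherwise. If $u$ is fat, raise $w_{ux}$ to $\delta_u$ on one largest cell. Deleting a set $W\not\ni u$ increases $f(g_u)$ by at least $\sum_{x\in W}w_{ux}$. This follows from convexity, and from Claim~\ref{calc}(e) when $W$ contains the whole distinguished cell of a fat vertex. Therefore, with $\epsilon_u=f(g_u)-\sum_xw_{xu}$,
\begin{equation}\label{del}
\Phi_s(V\setminus W)\ge M_s-\sum_{u\in W}\epsilon_u-\sum_{x,u\in W}w_{xu}.
\end{equation}
Taking $W=\{u\}$ shows that $\epsilon_u\ge0$. The sum $\sum_xw_{ux}$ equals $(g_u-1)\delta_u$ if $u$ is fat and $(g_u-2)\delta_u$ otherwise. So Claim~\ref{calc}(c),(e) gives
\begin{equation}\label{eps}
\sum_u\epsilon_u\le(2+o(1))\sum_u\frac{y_u}\rho+\sum_{u\text{ thin}}\delta_u.
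\end{equation}

Now take $W=N[v]$, so that $\Phi_{s-1}(V\setminus W)\le M_{s-1}$. Passing from $\Phi_s$ to $\Phi_{s-1}$ increases the term of each $u\notin W$ by at least $\gamma(g_u)+|f'(g_u)|\,|(S_u\cap V)\setminus W|/(3k)$. Any two given vertices both lie outside $N[v]$ for at least $N^*=(N-8k)_+$ choices of $v$. Summing \eqref{del} over $v$, we obtain
\begin{equation}\label{avg}
N(M_s-M_{s-1})\le\sum_u\Big(\epsilon_u|N[u]|+\sum_xw_{xu}|N[x]\cap N[u]|\Big)-N^*\sum_u\Big(\gamma(g_u)+\frac{|f'(g_u)|\sigma_u}{3k}\Big).
\end{equation}

Put $b_u=g_u-\beta\sigma_u-\min\{\tau_u,0.01s\}$. There are no edges between different cells of $u$. Hence $|N[x]\cap N[u]|\le b_u$ whenever $x$ lies in a cell of $u$. For the same reason $u$ has at most $s$ cells, and so $|N[u]|\le b_u+1.01s$. The first sum in \eqref{avg} is therefore at most
$$\sum_u\Big(f(g_u)b_u+1.01s\,\epsilon_u+1.01s\sum_{x\in S_u}w_{xu}\Big).$$
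Consider a pair with $x\in S_u$. If $u\notin S_x$, then $w_{xu}\le\rho^{-2}$. If $u\in S_x$, then $w_{xu}=(1+\beta)\delta_x$, and the set of these pairs is symmetric. Hence
$$\sum_u\sum_{x\in S_u}w_{xu}\le\sum_u\sigma_u\max\{\rho^{-2},(1+\beta)\delta_u\}.$$

The total coefficient of $\sigma_u$ in these estimates is at most $-1/(100k)$, that is,
\begin{equation}\label{sig}
1.01s\max\{\rho^{-2},(1+\beta)\delta_u\}-\beta f(g_u)-\frac{N^*|f'(g_u)|}{3k}\le-\frac1{100k}.
\end{equation}
Indeed, $1.01s/\rho^2\le1.01/(3.52k)<0.287/k$, while $\beta f(g_u)\ge(0.3-o(1))/k$. For the other term of the maximum, put $x=s/k$ and use Claim~\ref{calc}(b) and $N\ge s\rho/2$. The left side of \eqref{sig} is then at most
$$k\delta_u\Big(1.01x\big(1.6+\tfrac x3\big)-\big(0.6+\tfrac x2\big)(0.8+1.1x)+o(1)\Big)\le-0.1k\delta_u,$$
which proves \eqref{sig}.

A thin vertex contributes an extra $1.01s\delta_u=O(s/k^2)$ through \eqref{eps}. This is outweighed by $\sigma_u/(100k)$ if $\sigma_u\ge k/5$, and by $f(g_u)\min\{\tau_u,0.01s\}=\Omega(s/k)$ if $\tau_u\ge k/5$. Put $z=s/\rho\le0.55$. Dividing \eqref{avg} by $N$ and using Claim~\ref{calc}(a),(d), we are left with
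$$M_s-M_{s-1}-1\le\bar y\Big(2.03z-\bar y-\frac{2.19z}{1+\bar y}+O(1/k)\Big)+O(k^{-7}).$$
Since $(1+\bar y)(2.04z-0.99\bar y)\le2.04z+(2.04z-0.99)_+^2/3.96\le2.19z$, the right side is at most
$$\bar y\big(-0.01\bar y-0.01s/\rho+O(1/k)\big)+O(k^{-7}).$$
This is always at most $O(k^{-2})$, and its first term is nonpositive once $s$ exceeds an absolute constant.
\end{proof}

Summing the errors in Claim~\ref{step} gives $M_{m-1}\le m-1+O(k^{-2})$. By Claim~\ref{calc}(a), we have $|B|(\frac1{2k}-k^{-9})\le M_{m-1}$, so $|B|\le2k(m-1)+O(1/k)$. As $|B|$ is an integer, the theorem follows. \qed

\section{Proof of Theorem \ref{stab}}\label{s4}

We may assume that $\xi<1/10$. Put $\zeta_1=\xi^2/9$, $\zeta=\zeta_1^5/(2\cdot10^4)$ and $\gamma=\zeta^5/10^4$, and let $1/n_1\ll\eta\ll\gamma$. Consider a coloring of $K_N$ with no red $G$ and no blue $F_k$. Note that $k\le\sqrt n+1$. We use the ordering from Lemma~\ref{order}. We first find a red clique of linear order, then a nearly red set of almost $n$ vertices, and finally the two required cliques.

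\begin{claim}\label{big}
There is a red clique of order at least $0.19n$.
\end{claim}

\begin{proof}
Suppose not. By Lemma~\ref{fan}, the maximum blue degree $\Delta$ is at most $0.2n$. We shall find a red $G$.

If $\Delta\ge10k$, embed the first $0.8\Delta$ vertices of $G$ in a red clique given by Lemma~\ref{fan}. For $0.8\Delta\le i\le n$ we have $d_i\Delta+i\le2\Delta+1.06n\Delta/i+i\le1.9n$, by convexity in $i$. So the remaining vertices can be embedded greedily.

Let $\Delta<10k$. Then $x_i$ can be embedded greedily whenever $10kd_i\le0.9n$. Put $d=\max d_i$, so that $d(d-1)\le1.06n+2$. If $n\ge150k^2$, then $10kd\le0.9n$ and we are done. We may thus assume that $k$ is large. Put $m=\lceil N/(2k)\rceil$. Then $m\ge0.99k$ and $\mu(G)<\binom m2$, so $d<m$.

\vskip 2mm\noindent{\bf Case 1.} $d\le0.999m$.\vskip 2mm

Apply Lemma~\ref{gibbs} to the blue graph with $\epsilon=10^{-4}$ and $b=10^5$. It gives a set of at least $0.9999b(m-1)>bd+12k$ vertices within which all blue degrees are at most $b$. Embed $G_{12k}$ greedily in this set. For $i>12k$, Lemma~\ref{order} gives $10kd_i\le0.9n$, so the embedding extends to $G$.

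\vskip 2mm\noindent{\bf Case 2.} $d>0.999m$.\vskip 2mm

Since $d(d-1)\le1.06n+2$ and $n\le2km/1.99$, we have $m\le1.07k$. Let $h$ be the last index with $d_h\ge m/20$. All later vertices can be embedded greedily, so it suffices to embed $H=G_h$. Every vertex of $H$ has degree at least $m/20$, and at least $d$ of them have degree at least $d$. Hence
$$d^2+(h-d)\frac m{20}\le2e(H)\le2h-4+m(m-1).$$
It follows that $h-d\le0.04m$, and so $h\le1.04m$.

Let $I$ be a largest red clique. Theorem~\ref{clique} gives $|I|\ge m$. We may assume that $|I|<h$, and then $\Delta\le3.12k$ by Lemma~\ref{fan}. Every vertex outside $I$ has a blue neighbor in $I$, so at least $2(N-|I|)-|I|\Delta\ge0.7km$ vertices have exactly one. Choose $h-|I|\le0.04m$ of these vertices that are pairwise joined in red and have distinct blue neighbors in $I$. This is possible because each choice excludes at most $2\Delta\le7k$ vertices. Together with $I$ they form a set of $h$ vertices whose blue edges are a matching of size at most $j=h-m$.

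The complement of $H$ has maximum degree less than $0.99m$, and it has at least
$$\binom h2-\binom m2-h+2>(j-1)m$$
edges. So it has a matching of size $j$, and there is a red $H$.
\end{proof}

\begin{claim}\label{near}
There is a set $A$ of at least $(1-\gamma)n$ vertices, each with at most $\gamma n$ blue neighbors in $A$.
\end{claim}

\begin{proof}
Suppose not. We shall again find a red $G$. The plan is to assign all of $G$ to a nearly red set, which will be too small to hold it, and then to move enough vertices out. In this proof, $o(1)$ denotes a quantity that tends to $0$ with $\eta$ while $\gamma$ is fixed.

\vskip 2mm\noindent{\bf Step 1.} \emph{The clusters.}\vskip 2mm

For each integer $D\ge1/\eta$, choose constants $1/D'\ll\epsilon\ll\delta\ll1/L\ll1/D$. Iterating $D\mapsto D'$ at most $4/\eta$ times, we find $D$ such that the degrees of $G$ lying in $(D,D']$ have sum at most $\eta n$. Call a vertex of $G$ a \emph{hub} if its degree exceeds $D$, and a \emph{large hub} if its degree exceeds $D'$. There are at most $4\eta n$ hubs.

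Apply Lemma~\ref{reg} to the blue graph to obtain $M$ \emph{clusters} of size $\ell$. Two clusters \emph{conflict} if they are equal or if the blue density between them exceeds $\delta$. A vertex \emph{conflicts} with a cluster if it has more than $2\delta\ell$ blue neighbors there. A vertex in a cluster $Y$ is \emph{typical} if it conflicts with at most $\sqrt\epsilon M$ of the clusters that do not conflict with $Y$. By regularity, all but $O(\sqrt\epsilon n)$ vertices are typical.

Let $Y_0$ be a cluster with the most conflicts. Let $\cK$ be the set of other clusters that conflict with $Y_0$, and let $\cO$ be the set of clusters not in $\cK$. Write $K$ for the union of the clusters in $\cK$, and put $a=|K|/n$ and $\tau=1-a$. A typical vertex has blue degree at most $(a+5\delta)n$. If $a\le0.1$, embed the first $0.18n$ vertices of $G$ in the typical vertices of the clique from Claim~\ref{big}. The later vertices have $d_i\le7$, so they can be embedded greedily in typical vertices. Hence $a>0.1$.

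There are only $O(n^{5/2})$ blue triangles by Lemma~\ref{fan}. So, by Lemma~\ref{reg}, two clusters of $\cK$ that form regular pairs with $Y_0$ and with each other have blue density less than $2\epsilon$. Thus $K$ spans $O(\epsilon n^2)$ blue edges. Let $A$ be the set of typical vertices of $K$ with at most $\sqrt\epsilon n$ blue neighbors in $K$. Then $|K\setminus A|=O(\sqrt\epsilon n)$. Since the claim is assumed to fail, $\tau\ge\gamma/2$.

\vskip 2mm\noindent{\bf Step 2.} \emph{The hubs and the pieces.}\vskip 2mm

Some vertex of $Y_0$ has at least $0.1\delta n$ blue neighbors in $K$, so $A$ contains a red clique of order $\delta n/20$. Embed all hubs of degree greater than $\epsilon^{-1/4}$ in this clique. Since $1/D'\ll\epsilon$, we can place all large hubs in a single cluster $Y^*$. Embed the other hubs greedily in $A$. The image of a hub conflicts with at most $|\cK|+2\sqrt\epsilon M$ clusters, and with at most $\delta M$ clusters of $\cK$.

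Let $\cK'$ consist of the clusters of $\cK$ that contain at most $\sqrt\eta\,\ell$ images of hubs and conflict with at most $\delta M$ clusters of $\cK$. Then $|\cK'|=(1-o(1))|\cK|$. For each $Y\in\cK'$, fix a set $R_Y\subseteq\cO$ of exactly $b=|\cO|-|\cK|$ clusters that do not conflict with $Y$. We have $b\ell=(2\tau+o(1))n$. Put
$$q=\frac{|\cK|}{|\cO|}=\frac a{2-a}+o(1),\qquad q'=\frac{|\cK|+2\sqrt\epsilon M}{b}=\frac a{2-2a}+o(1).$$

Delete the hubs from $G$. A component of the remaining graph is \emph{late} if it has at most $1/\eta$ vertices and all hubs adjacent to it are large. Let $H$ be the union of the other components; there are at most $2\eta n$ of them. Let $E_0$ be the set of edges between $H$ and the hubs, and let $E_1,E_2$ be given by Lemma~\ref{pieces}. Then
\begin{equation}\label{rank}
|E_0|+|E_1|\le\mu(G)+6\eta n\le(0.53+o(1))n.
\end{equation}
Add isolated vertices to $H$ until it has $n$ vertices; these will be ignored in the final embedding. Call the components of $H-E_1-E_2$ \emph{pieces}, and fix an order on them.

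\vskip 2mm\noindent{\bf Step 3.} \emph{The vertices that may move.}\vskip 2mm

Let $I\subseteq V(H)$ and $x\in I$. Let $d^-(x)$ count the hubs adjacent to $x$ and the $E_1$-neighbors of $x$ that lie in $I$ and in an earlier piece. Let $d^+(x)$ count the other $E_1$-neighbors of $x$ outside its own piece. Put
$$c(I)=\sum_{x\in I}\big(1-q\,d^+(x)-q'd^-(x)\big).$$
We show that there is a set $I$, containing no end of an edge of $E_2$, such that
\begin{equation}\label{cand}
|I|\le1.99\tau n\qquad\text{and}\qquad c(I)\ge1.001\tau n.
\end{equation}
Since $q\le q'$, deleting a vertex from $I$ does not decrease the terms of the other vertices. So we may ignore $E_2$, provided that we achieve $c(I)\ge1.002\tau n$.

Suppose first that $a\le8/15$. By \eqref{rank},
$$c(V(H))\ge n-(q+q')(|E_0|+|E_1|)\ge(1-0.93a)n\ge\max\{0.504n,\ 1.007\tau n\}.$$
If $1.99\tau\ge1$, take $I=V(H)$. Otherwise keep the $1.99\tau n$ vertices with the largest terms. This suffices because $1.99\cdot0.504>1.002$.

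Now suppose that $a>8/15$. For $i=0,1$, let $u_in$ be the number of vertices of $H$ that have no adjacent hub and exactly $i$ incident edges in $E_1$. No two of these vertices are joined by an edge of $E_1$. So, if $I$ consists of such vertices, their terms are at least $1$ and $p=1-q=2\tau/(1+\tau)+o(1)$, respectively. The edges of $E_1$ cover at most $3|E_1|/2$ vertices. Hence \eqref{rank} gives
$$u_0\ge0.205-o(1),\qquad 2u_0+u_1\ge0.94-o(1).$$
Let $I$ consist of as many of these vertices as the bound $1.99\tau n$ allows, taking those with $i=0$ first.

If all of them are taken, then $\tau>0.23$ and $p>1/3$. In this case $c(I)/n\ge u_0+pu_1$, which is at least $0.47-o(1)$ when $1/3\le\tau<7/15$, and at least $0.38$ when $\tau<1/3$. If not all are taken and $\tau\le0.2$, then $c(I)\ge1.02\tau n$. If not all are taken and $\tau>0.2$, then
$$\frac{c(I)}n\ge0.2+p(1.99\tau-0.2)-o(1)\ge0.99\tau+\frac{3\tau^2-1.2\tau+0.2}{1+\tau}-o(1)\ge\tau+0.03.$$
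This proves \eqref{cand}.

\vskip 2mm\noindent{\bf Step 4.} \emph{A home for each piece.}\vskip 2mm

For $Y,Y'\in\cK'$, put $\theta(Y,Y')=|R_Y\setminus R_{Y'}|/b$. If $Y,Y'$ are chosen independently from any distribution $\lambda$ on $\cK'$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\E\,\theta(Y,Y')=1-\frac1b\sum_{Z\in\cO}\Pr(Z\in R_Y)^2\le1-\frac b{|\cO|}=q.
\end{equation}
Define
$$\Lambda_\lambda(Y)=\eta n+n-|I|+q'\sum_{x\in I}d^-(x)+\Big(\sum_{Y'}\lambda(Y')\theta(Y,Y')\Big)\sum_{x\in I}d^+(x).$$
This is positive and continuous in $\lambda$. By Brouwer's theorem, there is a distribution $\lambda$ with $\lambda(Y)$ proportional to $1/\Lambda_\lambda(Y)$. For this $\lambda$ and every $Y\in\cK'$, \eqref{cand} and \eqref{cs} give
\begin{equation}\label{load}
\lambda(Y)\Lambda_\lambda(Y)\le\frac{\eta n+n-c(I)}{|\cK'|}\le(1-10^{-3}\tau+o(1))\ell.
\end{equation}
In particular, $\lambda(Y)\le\ell/(\eta n)\le2/(\eta M)$.

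Give each piece $P$ a \emph{home} $Y_P$, chosen independently from $\lambda$. Put
$$\kappa(P)=|P\setminus I|+\sum_{x\in P\cap I}\Big(q'd^-(x)+\sum_{x'}\theta(Y_P,Y_{P(x')})\Big),$$
where $x'$ runs over the neighbors counted by $d^+(x)$, and $P(x')$ is the piece containing $x'$. The sum of $\kappa(P)$ over the pieces with home $Y$ has expectation at most $\lambda(Y)\Lambda_\lambda(Y)$.

Call a piece \emph{bad} if its home conflicts with the home of an adjacent piece or with the image of an adjacent hub. Given all other homes, a piece is bad with probability at most $2LD\delta/\eta\le\sqrt\delta$. So the expected number of bad pieces is at most $\sqrt\delta n$. Also, the expected number of pieces that have home $Y$ and are adjacent to a bad piece is at most $LD\sqrt\delta\,\ell/\eta$. Changing one home changes each of these two counts, and each of the sums of $\kappa(P)$, by a bounded amount. By Azuma's inequality, we can choose the homes so that all of them are within $\epsilon\ell$ of their expectations.

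Now give the bad pieces new homes, one at a time. At each step, at least half of the clusters of $\cK'$ create no conflict. Choose one of these that has so far received the fewest bad pieces. Each cluster receives $O(\sqrt\delta\,\ell)$ of them. At the end no piece is bad, and \eqref{load} shows that
\begin{equation}\label{kap}
\sum_{P:\,Y_P=Y}\kappa(P)\le(1-10^{-3}\tau+o(1))\ell\qquad\text{for every }Y\in\cK'.
\end{equation}

\vskip 2mm\noindent{\bf Step 5.} \emph{The embedding.}\vskip 2mm

Assign every vertex of $H$ to the home of its piece, and then process the pieces in order. For a piece $P$, choose $Z_P\in R_{Y_P}$ uniformly at random. Move a vertex $x\in P\cap I$ to $Z_P$ unless $Z_P$ conflicts with the image of a hub adjacent to $x$, or with the current cluster of a neighbor of $x$ in another piece. Throughout this process, adjacent vertices of $H$ are either in the same piece and the same cluster, or in clusters that do not conflict. No vertex is in a cluster that conflicts with the image of an adjacent hub.

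Condition on the earlier choices. A neighbor counted by $d^-(x)$ blocks $x$ with probability at most $q'$. A neighbor $x'$ counted by $d^+(x)$ is still at home, so it blocks $x$ with probability at most $\theta(Y_P,Y_{P(x')})$. Thus the expected number of vertices of $P$ that stay at home is at most $\kappa(P)$. A given cluster of $\cO$ receives at most $|P\cap I|/b$ vertices of $P$ in expectation, and $|I|/b\le(0.995+o(1))\ell$. By \eqref{kap} and Azuma's inequality, there is an outcome in which every cluster of $\cK'\cup\cO$ holds at most $(1-10^{-4}\gamma)\ell$ vertices, the images of hubs included.

Call the vertices of one piece that are assigned to one cluster a \emph{bag}. We embed the bags one at a time as red cliques in their clusters. We use only vertices that have at most $\sqrt\delta\,\ell$ blue neighbors in the cluster of each adjacent bag. This rule excludes at most $LD\sqrt\delta\,\ell$ vertices. The blue neighborhoods of the images of embedded neighbors exclude at most as many again. So at least $10^{-5}\gamma\ell$ unused vertices are available, and they contain a red $K_L$ by Lemma~\ref{fan}. This embeds $H$.

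It remains to embed the late components. The clusters that do not conflict with $Y^*$ cover at least $(1+\gamma/3)n$ vertices. The image of each large hub is typical, so it has at most $5\delta n$ blue neighbors in these clusters. A late component is adjacent to at most $D/\eta$ hubs. Their images therefore have at least $\gamma n/4$ unused common red neighbors, among which Lemma~\ref{fan} gives a red clique for the component. We have found a red $G$, a contradiction.
\end{proof}

We now finish the proof of Theorem~\ref{stab}. Let $A$ be as in Claim~\ref{near}; we may assume that $|A|\le n$. Suppose that every vertex of $A$ has at least $\zeta n$ red neighbors outside $A$. By Lemma~\ref{out}, $A$ contains no red clique of order $\zeta n$. Hence every vertex of $K_N$ has at most $2\zeta n$ blue neighbors in $A$, and the clique from Claim~\ref{big} has at least $0.18n$ vertices outside $A$. Embed the first $0.18n$ vertices of $G$ there. The others have $d_i\le7$ and can be embedded greedily in $A$, a contradiction.

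So some vertex of $A$ has fewer than $\zeta n$ red neighbors outside $A$. By Lemma~\ref{fan}, its blue neighborhood contains a red clique $Q$ with $(1-2\zeta)n\le|Q|<n$. Let $A_1$ be the set of vertices of $Q$ with fewer than $\zeta_1n$ red neighbors outside $Q$. Lemma~\ref{out}, applied to $Q$ with parameter $\zeta_1$, gives $|A_1|\ge(1-2\zeta_1)n$. The blue neighborhood of any vertex of $A_1$ contains a red clique $Q'$ of order at least $(1-2\zeta_1)n$, and $Q'$ is disjoint from $Q$. At most $\zeta_1n^2$ red edges join $A_1$ to $Q'$. Delete from $Q'$ the at most $\xi n/9$ vertices with more than $\xi n$ red neighbors in $A_1$. The remaining clique and $A_1$ are as required. \qed

\section{Proofs of Theorems \ref{main} and \ref{multi}}\label{s5}

We prove the two theorems together, taking $t=1$ for Theorem~\ref{main}. By \eqref{lower}, it suffices to rule out a coloring of $K_{2n+t-2}$ with no red $G$ and no blue $tF_k$. Put $\xi=10^{-6}$. Choosing $n_0$ and $C$ large, we may assume that $n$ is large and that $kt/n$ is as small as we wish. In particular, $kt\le\xi n/10$.

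For Theorem~\ref{main}, we apply Theorem~\ref{stab} directly, since $\lceil(2n-1)/(2k)\rceil=\lceil n/k\rceil$. For Theorem~\ref{multi}, we first delete a maximal family of disjoint blue fans, and then further vertices if necessary, so that $N$ vertices remain with $2n-2kt\le N\le2n$. Theorem~\ref{stab} applies to these vertices, because $n\ge2k^2$ gives $\binom{\lceil N/(2k)\rceil}2\ge0.9n$.

In both cases we obtain disjoint red cliques $A_1,A_2$ with $(1-\xi)n\le|A_i|<n$, such that each vertex of one has at most $\xi n$ red neighbors in the other. Return to the whole coloring. At most $3\xi n$ vertices lie outside $A_1\cup A_2$.

Let $X_i$ be the set of vertices with at most $4\xi n$ blue neighbors in $A_i$. Then $A_i\subseteq X_i$ and $A_{3-i}\cap X_i=\emptyset$. A \emph{seed} is a blue star with $k$ leaves in some $A_i$ and center outside $X_{3-i}$. The center and any leaf have at least $3\xi n$ common blue neighbors in $A_{3-i}$. So any family of at most $t$ disjoint seeds extends to disjoint blue fans, with the new vertices avoiding any given $\xi n$ vertices.

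Take a maximal family of disjoint seeds, and let $j\le t-1$ be its size. Remove their centers from $X_1$ and $X_2$, and let $A_i'$ be $A_i$ without their leaves. By maximality,
\begin{equation}\label{few}
\text{every non-center outside $X_{3-i}$ has at most $k-1$ blue neighbors in $A_i'$.}
\end{equation}
Such a vertex lies in $X_i$. Therefore, with $x=|X_1\cap X_2|$,
\begin{equation}\label{sum}
|X_1|+|X_2|=2n-2+(t-j)+x.
\end{equation}

\vskip 2mm\noindent{\bf Case 1.} $\Delta(G)\le0.9n$.\vskip 2mm

By \eqref{sum}, we may assume that $|X_1|\ge n+\lfloor x/2\rfloor$. Let $U$ be the set of vertices of $G$ of degree greater than $100$, so that $|U|\le0.031n$. Map $U$ into $A_1'$ by a uniformly random injection. Call $w\in X_1\setminus A_1$ \emph{blocked} if the vertices of $U$ mapped into $N_B(w)$ have degree sum greater than $0.95n$.

If $w$ is blocked, then the sum of $d(u)d(u')$ over ordered pairs of distinct such vertices is at least $0.95n\cdot0.05n$. The expectation of this sum is at most $p_w^2(3.06n)^2$, where $p_w=|N_B(w)\cap A_1'|/|A_1'|$. So $w$ is blocked with probability at most $200p_w^2$. We always have $p_w\le5\xi$, and \eqref{few} gives $p_w\le2k/n$ for $w\notin X_2$. The expected number of blocked vertices is thus at most
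$$5000\xi^2x+2400\xi k^2/n<(x+1)/2.$$
Fix an injection with at most $\lfloor x/2\rfloor$ blocked vertices, and choose $n-|A_1|\le\xi n$ vertices $w\in X_1\setminus A_1$ that are not blocked.

For each chosen $w$, at least $0.019n$ vertices of $G-U$ have no neighbor mapped into $N_B(w)$. Pick one such vertex $v_w$ for each $w$, at pairwise distance at least $3$ in $G-U$. This is possible because $10101\xi<0.019$. Map $v_w$ to $w$, and map its neighbors in $G-U$ to unused red neighbors of $w$ in $A_1$. Mapping the rest of $G$ onto the rest of $A_1$ gives a red $G$, a contradiction.

\vskip 2mm\noindent{\bf Case 2.} $G$ has a vertex $h$ of degree greater than $0.9n$.\vskip 2mm

The graph $G-h$ has fewer than $0.63n$ edges, and hence at least $0.37n-1$ components. At least $0.03n$ of them have at most two vertices. So $G-h$ contains at least $0.01n$ disjoint pairs of vertices, each of which is a union of components. Write $|X_i|=n-1+r_i$, and let $d_i(v)=|N_B(v)\cap X_i|$.

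\begin{claim}\label{match}
If $v\in X_i$ and $M$ is a red matching in $N_R(v)$, possibly empty, then $|V(M)\setminus X_i|\le d_i(v)-r_i$.
\end{claim}

\begin{proof}
Let $Y=N_R(v)\cap X_i$, so that $|Y|=n-2+r_i-d_i(v)$. If the claim fails, then $|Y\cup V(M)|\ge n-1$. Take $M$ minimal with this property. Since $|Y\cap A_i|\ge(1-6\xi)n$, we have $|M|\le6\xi n$. Greedily match the uncovered vertices of $Y\setminus A_i$ by red edges to uncovered vertices of $Y\cap A_i$. The enlarged matching has at most $9\xi n$ edges. Map $h$ to $v$, map one of the pairs above onto each edge of the matching, and map the rest of $G$ to the uncovered vertices of the red clique $Y\cap A_i$. This gives a red $G$.
\end{proof}

In particular, every $v\in X_i$ has $d_i(v)\ge r_i$, and it has at most $d_i(v)-r_i+1\le9\xi n$ red neighbors in the clique $A_{3-i}$. Hence $x=0$, and \eqref{sum} gives $r_1+r_2=t-j$. Averaging over the vertices of $A_{3-i}$ also gives the following fact.
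\begin{itemize}
\item[$(*)$] Among any $1.1k$ or more disjoint blue edges in $X_i$, some $k$ form a blue fan with a center in $A_{3-i}$. The center can be chosen outside any given $n/2$ vertices.
\end{itemize}

Suppose first that $n\ge2k^2$. For each $i$ with $r_i\ge1$, put $r=\min\{r_i,t\}$, and keep exactly $r$ blue edges from each vertex of $A_i'$ to $X_i\setminus A_i$. By \eqref{few}, these edges contain a matching of size at least $r|A_i'|/\max\{r,k\}\ge1.9kr$. Keep $\lceil1.9kr\rceil$ edges of this matching. Repeated use of $(*)$ gives $r$ disjoint fans, with centers chosen outside the seeds and the matchings. The two values of $i$ together give at least $t-j$ fans. Extending the $j$ seeds, we obtain a blue $tF_k$, a contradiction. This completes the proof of Theorem~\ref{multi}.

It remains to treat $t=1$ and $k^2-k<n<2k^2$, where $k$ is large. We may assume that $r=r_1\ge1$, so that $r_2=1-r$. The ends of a blue edge in $X_i$ have at least $n/2$ common blue neighbors in $A_{3-i}$. Hence $d_i(v)\le k-1$ for all $v\in X_i$. By $(*)$, there is no blue matching of size $2k$ in $X_i$. It follows that $\sum_{v\in X_i}d_i(v)\le8k^2\le8.1n$. Therefore $r\le8$, and at least $n/2$ vertices $v\in A_2$ have $d_2(v)\le20$.

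Let $M$ be a maximum blue matching in $X_1$, and put $\nu=|M|<2k$. The vertices of $V(M)$ with at most $30$ red neighbors in $A_2$ have at most $120k$ such neighbors in total. So we can choose $v\in A_2$ with $d=d_2(v)\le20$ such that each red neighbor of $v$ in $V(M)$ has more than $30$ red neighbors in $A_2$. If $v$ had $d+r$ red neighbors in $V(M)$, we could match them by red edges into $A_2\setminus\{v\}$, contrary to Claim~\ref{match}.

Thus $v$ forms blue triangles with at least $\nu-(d+r-1)$ edges of $M$. Its $d$ blue neighbors in $X_2$ give $d$ further triangles, with distinct third vertices in $A_1\setminus V(M)$. As there is no blue $F_k$, we obtain $\nu\le k+r-2$.

Finally, each vertex of $X_1\setminus V(M)$ has at least $r$ blue neighbors in $V(M)$. If both ends of an edge of $M$ have blue neighbors in $X_1\setminus V(M)$, then by maximality they have exactly one each. So each edge of $M$ sends at most $k-2$ blue edges to $X_1\setminus V(M)$, and
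$$r(n-1+r-2\nu)\le(k-2)\nu.$$
For $r=1$ this gives $n\le k\nu\le k^2-k$. For $2\le r\le8$ it gives $2n\le k^2+O(k)$. Both conclusions contradict $n>k^2-k$, and Theorem~\ref{main} is proved. \qed

\section{Concluding Remark}

Two points remain open. First, we do not determine the edge threshold when $n$ is much larger than $k^2$. For large $n$ it lies between $1.53n$ and $84n$, and finding it for $k=1$ is the problem of Burr, Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{BEFRS}. We have no reason to think that $1.53$ is optimal. The main restriction on it comes from Step~3 in the proof of Claim~\ref{near}.

Second, the constants $n_0$ and $C$ come from the regularity lemma and are very large. Theorems~\ref{Bre} and~\ref{old} therefore still cover small values of the parameters that our results do not. Likewise, Theorem~\ref{clique} leaves finitely many cases of Conjecture~\ref{sbb} unsettled.

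\end{document}
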